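\documentclass{amsart}

\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Gpd}{Gpd}
\DeclareMathOperator{\Gid}{Gid}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\lGgldim}{l.\mathrm{Ggldim}}
\newcommand{\rGgldim}{r.\mathrm{Ggldim}}
\newcommand{\lsilp}{l.\mathrm{silp}}
\newcommand{\rsilp}{r.\mathrm{silp}}
\newcommand{\lspli}{l.\mathrm{spli}}
\newcommand{\lsfli}{l.\mathrm{sfli}}
\newcommand{\rsfli}{r.\mathrm{sfli}}
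\newcommand{\dlim}[1]{\varprojlim\nolimits^{#1}}

\begin{document}

\title{Gorenstein global dimension as an injective dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Gorenstein global dimension of every commutative ring is the injective dimension of one explicit module, a direct sum of direct products of copies of the ring. If the ring is $\aleph_m$-coherent for some integer $m$, for instance if it has fewer than $\aleph_\omega$ elements, then a free module can be used instead. For these rings the Gedrich--Gruenberg invariants silp and spli therefore agree, which was known for $m\leq 1$. Both results have two-sided versions for non-commutative rings.
\end{abstract}

\maketitle

\section{Introduction}

In what follows $R$ is a non-zero associative ring with identity, and modules are left modules unless we say otherwise. Right modules are viewed as modules over the opposite ring $R^{\op}$. The symbols $\pd$, $\id$ and $\fd$ stand for the projective, injective and flat dimensions, and $\Gpd$ and $\Gid$ for the Gorenstein projective and injective dimensions. We put
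\begin{align*}
\lsilp(R)&=\sup\{\id_R(P)\mid P \text{ is a projective $R$-module}\},\\
\lspli(R)&=\sup\{\pd_R(I)\mid I \text{ is an injective $R$-module}\},\\
\lsfli(R)&=\sup\{\fd_R(I)\mid I \text{ is an injective $R$-module}\},
\end{align*}
and the prefix $r$ indicates the same invariants of $R^{\op}$. For an integer $m\geq0$, the ring $R$ is \emph{left $\aleph_m$-coherent} if each finitely generated left ideal has a presentation with at most $\aleph_m$ relations. A ring of cardinality less than $\aleph_\omega$ has this property, on both sides, for some $m$. We fix an infinite cardinal $\kappa\geq|R|$ and consider the bimodule
$$T=(R^{\kappa})^{(\kappa)},$$
the direct sum of $\kappa$ copies of the direct product $R^\kappa$.

\bigskip

Bennis and Mahdou \cite[Theorem 1.1]{BM} proved that
\begin{equation}\label{eq-BM}
\sup\{\Gpd_R(M)\mid M \text{ an $R$-module}\}=\sup\{\Gid_R(M)\mid M \text{ an $R$-module}\}.
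\end{equation}
This number is the left Gorenstein global dimension $\lGgldim(R)$. Provided that it is finite, it equals $\lsilp(R)$ \cite[Lemma 2.1]{BM}. Removing the proviso is one half of the question of Gedrich and Gruenberg \cite{GG} whether $\lsilp(R)=\lspli(R)$. Some hypothesis is needed, as the recent one-sided examples of Chen and Ding \cite{CD} and Shaul \cite{Sh} show.

For commutative rings, Dalezios and Emmanouil \cite{DE} proved that $\lsilp(R)\leq\lspli(R)$. Equality has been obtained for $\aleph_0$-Noetherian rings (see \cite{ET,DE}), for weakly coherent rings by Chatzistavridis and Emmanouil (see the account in \cite{DZ}), and for $\aleph_1$-coherent rings by Dai and Zhang \cite{DZ}. Our main result computes the Gorenstein global dimension from the injective dimension of a single module, with no assumption of finiteness.

\begin{theorem}\label{thm-main}
\begin{enumerate}
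\item For every ring $R$,
$$\sup\{\lGgldim(R),\rGgldim(R)\}=\sup\{\id_R(T),\id_{R^{\op}}(T)\}.$$
\item If $R$ is left or right $\aleph_m$-coherent for some integer $m\geq 0$, then
$$\sup\{\lGgldim(R),\rGgldim(R)\}=\sup\{\lsilp(R),\rsilp(R)\}.$$
\end{enumerate}
\end{theorem}

For commutative rings this sharpens \eqref{eq-BM} as follows.

\begin{corollary}\label{cor-main}
Let $R$ be commutative or, more generally, isomorphic to $R^{\op}$.
\begin{enumerate}
\item Both sides of \eqref{eq-BM} are equal to $\id_R(T)$.
\item If $R$ is left $\aleph_m$-coherent for some integer $m\geq0$, in particular if $|R|<\aleph_\omega$, then both sides of \eqref{eq-BM} are equal to
$$\Gid_R(R^{(\kappa)})=\id_R(R^{(\kappa)})=\lsilp(R)=\lspli(R).$$
\end{enumerate}
\end{corollary}

The weakly coherent case follows from (1), and the case of Dai and Zhang is $m=1$ in (2). We have not been able to decide whether (2) holds for all commutative rings. Remark \ref{rem-open} says what is left and shows that the main step of the proof fails at $\aleph_\omega$. All proofs are given in Section 2.

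\section{Proofs of the main results}

We start by collecting some known facts.

\begin{lemma}\label{lem-known}
\begin{enumerate}
\item $\lGgldim(R)=\sup\{\lsilp(R),\lspli(R)\}$. If this number is finite, then $\lsilp(R)=\lspli(R)$.
\item If $\lsilp(R)=n<\infty$, then every module $M$ of finite flat dimension has $\pd_R(M)\leq n$ and $\id_R(M)\leq n$.
\item If $\lsilp(R)$ and $\lsfli(R)$ are finite, then $\lGgldim(R)=\lsilp(R)$.
\item $\lsilp(R)=\id_R(R^{(\kappa)})\leq\id_R(T)\leq\lGgldim(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) see \cite[1.6]{GG} and \cite[Theorem 4.1]{Em}.

(2). If $\pd_R(M)=d<\infty$, then $\Ext^d_R(M,P)\neq0$ for some projective $P$, so $d\leq n$. Induction on $d$ gives $\id_R(M)\leq n$. The finitistic projective dimension being finite, flat modules have finite projective dimension by \cite[Proposition 6]{Je1}. This proves (2), and (3) follows from (1) and (2).

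(4). A cyclic module has a resolution by free modules of rank at most $\kappa$. A cocycle on it with values in a free module takes its values in a free direct summand of rank at most $\kappa$. Hence $\lsilp(R)=\id_R(R^{(\kappa)})$ by Baer's criterion. Next, $R^{(\kappa)}$ is a direct summand of $T$. Finally, let $\lGgldim(R)=n<\infty$. Then $\id_R(R^\kappa)\leq n$, so $R^\kappa$ has finite projective dimension by (1). Hence so does $T$, and $\id_R(T)\leq n$ by (2).
\end{proof}

In view of (3), the task is to bound the flat dimension of injective modules. For a complex $F$ with differential $\partial:F_i\to F_{i-1}$, we write $H^i(F,N)$ for the cohomology of $\Hom_R(F,N)$ at $\Hom_R(F_i,N)$.

\begin{lemma}\label{lem-local}
Let $F$ be a complex of free modules, and let $E$ be the disjoint union of bases of its terms. Suppose that $H_q(I\otimes_RF)\neq0$ for some injective right module $I$. Then there are subcomplexes $G_\gamma$ of $F$, indexed by the finite subsets $\gamma$ of $E$, with the following properties.
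\begin{enumerate}
\item Each term of $G_\gamma$ is spanned by finitely many elements of $E$. Moreover $\gamma\subseteq G_\gamma$, and $G_\gamma\subseteq G_{\gamma'}$ whenever $\gamma\subseteq\gamma'$.
\item For each $\gamma$ there is a cocycle $z_\gamma:(G_\gamma)_q\to R$ whose restriction to $G_\emptyset$ is not a coboundary.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a cycle in $I\otimes_RF_q$ that is not a boundary. It involves a finite subset $\gamma_0$ of $E$. Let $G_\gamma$ be the smallest subcomplex that is spanned by elements of $E$ and contains $\gamma_0\cup\gamma$. Then (1) holds, and the map $H_q(I\otimes_RG_\emptyset)\to H_q(I\otimes_RG_\gamma)$ is not zero. Since $I$ is injective and the terms of $G_\gamma$ are finitely generated and free, there are natural isomorphisms
$$H_q(I\otimes_RG_\gamma)\cong\Hom_{R^{\op}}(H^q(G_\gamma,R),I).$$
So the restriction $H^q(G_\gamma,R)\to H^q(G_\emptyset,R)$ is not zero, which is (2).
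\end{proof}

We shall assemble the cocycles $z_\gamma$ in two ways. The first uses derived limits, for which we refer to \cite{Je2,Mi}. Let $U$ be an inverse system of abelian groups over a directed set $D$. The groups $\dlim{j}U$ are the groups $\Ext^j(\Z,U)$ in the category of inverse systems, where $\Z$ is the constant system. They are computed by the standard complex
$$C^j(D,U)=\prod_{\gamma_0\leq\dots\leq\gamma_j}U_{\gamma_0},$$
whose differential we denote by $\delta$. Two further properties are needed.
\begin{itemize}
\item[(L1)] Restriction to a cofinal subset of $D$ does not change $\dlim{j}U$. In particular, all these groups vanish if $U$ vanishes on a cofinal subset.
\item[(L2)] (Goblot \cite{Go}) If $|D|\leq\aleph_m$, then $\dlim{j}U=0$ for $j\geq m+2$.
\end{itemize}

For an ordinal $\alpha$, let $D_\alpha$ be the set of finite subsets of $\alpha$, ordered by inclusion. Given a map $g:X\to D_\alpha$, put $X_\gamma=\{x\in X\mid \gamma\subseteq g(x)\}$. For an abelian group $A$, the direct sums $A^{(X_\gamma)}$ and their inclusions form an inverse system $A^{(X_\bullet)}$. A family $a=(a_x)_{x\in X}$ in $\Q/\Z$ defines a morphism
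$$\varphi_a:\Z^{(X_\bullet)}\longrightarrow(\Q/\Z)^{(X_\bullet)},$$
which multiplies the $x$-th coordinate by $a_x$. The next lemma is a form of Mitchell's theorem \cite{Mi} that the bound in (L2) is attained, and its proof follows the usual induction for that theorem.

\begin{lemma}\label{lem-Mitchell}
For each $m\geq0$ there are a set $X$ of cardinality $\aleph_m$, a map $g:X\to D_{\omega_m}$ and a class $\xi\in\dlim{m+1}\Z^{(X_\bullet)}$ such that $\varphi_a(\xi)\neq0$ whenever all the $a_x$ are non-zero.
\end{lemma}

\begin{proof}
For $m=0$, take $X=\omega$ and $g(t)=\{0,\dots,t-1\}$. The sets $g(s)$ form a cofinal chain in $D_\omega$. The exact sequences $0\to A^{(X_{g(s)})}\to A^{(\omega)}\to A^s\to0$ identify $\dlim{1}A^{(X_\bullet)}$ with $A^\omega/A^{(\omega)}$. We take for $\xi$ the class of $(1,1,\dots)$; its image is the class of $(a_0,a_1,\dots)$.

Let $m\geq1$. For $\omega_{m-1}\leq\alpha<\omega_m$, the poset $D_\alpha$ is isomorphic to $D_{\omega_{m-1}}$. By induction we have a set $X^\alpha$, a map $X^\alpha\to D_\alpha$ and a cocycle $u_\alpha\in C^m(D_\alpha,\Z^{(X^\alpha_\bullet)})$ such that $\varphi_a(u_\alpha)$ is not a coboundary if all the $a_x$ are non-zero. Let $X$ be the disjoint union of the $X^\alpha$, with the induced map $g$ to $D_{\omega_m}$. Then
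$$\Z^{(X_\bullet)}=\bigoplus_\alpha U^\alpha,\qquad(\Q/\Z)^{(X_\bullet)}=\bigoplus_\alpha V^\alpha,$$
where the summands $U^\alpha$ and $V^\alpha$ correspond to $X^\alpha$ and vanish outside $D_\alpha$. We write $U^{<\beta}$ and $V^{<\beta}$ for the sums over $\alpha<\beta$.

We construct cocycles $c_\beta\in C^{m+1}(D_\beta,U^{<\beta})$ for $\omega_{m-1}\leq\beta\leq\omega_m$, each extending the preceding ones. We start with $0$ and take unions at limit ordinals. Suppose that $c_\alpha$ is given and $\alpha<\omega_m$. As $|D_\alpha|=\aleph_{m-1}$, (L2) gives $c_\alpha=\delta f_\alpha$ with $f_\alpha\in C^m(D_\alpha,U^{<\alpha})$. Put
$$c_{\alpha+1}=\delta(\tilde f_\alpha+\tilde u_\alpha),$$
where the tilde denotes extension by zero to the chains of $D_{\alpha+1}$. This extends $c_\alpha$, because $\delta u_\alpha=0$. Let $\xi$ be the class of $c=c_{\omega_m}$.

Suppose that all the $a_x$ are non-zero and that $\varphi_a(c)=\delta h$. Each value of $h$ has finite support, each $D_\alpha$ with $\alpha<\omega_m$ has fewer than $\aleph_m$ finite chains, and $\omega_m$ is regular and uncountable. Taking the supremum of a suitable increasing sequence, we therefore find $\alpha$ with $\omega_{m-1}<\alpha<\omega_m$ such that $h$ sends the chains of $D_\alpha$ into $V^{<\alpha}$. Thus the $V^\alpha$-component $h^\alpha$ of $h$ vanishes on $D_\alpha$.

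On $D_{\alpha+1}$, the $V^\alpha$-component of $\varphi_a(c)$ is $\delta\varphi_a(\tilde u_\alpha)$. So $\varphi_a(\tilde u_\alpha)-h^\alpha$ is a cocycle in $C^m(D_{\alpha+1},V^\alpha)$. It is a coboundary by (L1), since $V^\alpha$ vanishes on the cofinal subset of $D_{\alpha+1}$ formed by the sets that contain $\alpha$. Restricting to $D_\alpha$, we see that $\varphi_a(u_\alpha)$ is a coboundary, a contradiction.
\end{proof}

The following proposition is the main step. For $m=0$ it goes back to the Mittag-Leffler argument of Emmanouil \cite{Em0}, and for $m=1$ it should be compared with the main technical result of \cite{DZ}.

\begin{proposition}\label{pro-small}
Let $F$ be a complex of $\aleph_m$-generated projective modules, and let $q$ be an integer such that
$$H^i(F,R^{(\aleph_m)})=0\qquad\text{for } q\leq i\leq q+m+1.$$
Then $H_q(I\otimes_RF)=0$ for every injective right module $I$.
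\end{proposition}

\begin{proof}
After adding a contractible complex of free modules, we may assume by Eilenberg's swindle that each $F_i$ is free of rank $\aleph_m$. We identify the union $E$ of bases of the $F_i$ with $\omega_m$, and put $D=D_{\omega_m}$. Suppose that the conclusion fails. Take $G_\gamma$ and $z_\gamma$ from Lemma \ref{lem-local}, and $X$, $g$ and $\xi$ from Lemma \ref{lem-Mitchell}.

By (L2), the constant system $\Z$ over $D$ has a projective resolution $L_\bullet$ of length at most $m+1$. For an inverse system $U$ put $W^j(U)=\Hom(L_j,U)$. The complex $W(U)$ lies in degrees $0,\dots,m+1$ and computes the derived limits of $U$. The functors $W^j$ are exact and commute with products. The evaluations $U\mapsto U_\gamma$ are represented by a family of projective generators, so each $W^j$ is a direct summand of a product of evaluations. For a complex $\mathcal A$ of inverse systems, $W(\mathcal A)$ will denote the total complex; only finitely many terms contribute to each degree.

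Consider the two complexes of inverse systems given by
$$\mathcal A_\gamma=\Hom_R(F,R^{(X_\gamma)}),\qquad \mathcal B_\gamma=\Hom_R(G_\gamma,R^{(X_\gamma)}).$$
Since $R^{(X_\gamma)}$ is a direct summand of $R^{(\aleph_m)}$, each $\mathcal A_\gamma$ is exact in degrees $q,\dots,q+m+1$. Hence so is each of the complexes $W^j(\mathcal A)$. As $0\leq j\leq m+1$, we get $H^{q+m+1}(W(\mathcal A))=0$.

Restriction is a surjection $\mathcal A\to\mathcal B$; let $\mathcal K$ be its kernel. The system $\mathcal K^i$ is the product, over the basis elements $e$ of $F_i$, of the systems
$$\gamma\longmapsto\begin{cases}R^{(X_\gamma)}&\text{if }e\notin G_\gamma,\\ 0&\text{if }e\in G_\gamma.\end{cases}$$
Each of these vanishes on the cofinal set $\{\gamma\mid e\in\gamma\}$. By (L1), and because $W$ commutes with products, $W(\mathcal K^i)$ is exact for every $i$. Therefore $W(\mathcal K)$ is exact, and
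\begin{equation}\label{eq-vanish}
H^{q+m+1}(W(\mathcal B))\cong H^{q+m+1}(W(\mathcal A))=0.
\end{equation}

We now factor a morphism $\varphi_a$ through $\mathcal B$. If $x\in X_\gamma$, then $G_\gamma\subseteq G_{g(x)}$. Send the $x$-th basis element of $\Z^{(X_\gamma)}$ to the restriction of $z_{g(x)}$ to $G_\gamma$, placed in the $x$-th coordinate. This defines a morphism $\zeta:\Z^{(X_\bullet)}\to\mathcal B^q$ whose values are cocycles.

For each $x\in X$, choose an additive map $\chi_x:\Hom_R((G_\emptyset)_q,R)\to\Q/\Z$ that vanishes on the coboundaries and satisfies
$$a_x:=\chi_x(z_{g(x)}|_{G_\emptyset})\neq0.$$
For $f\in\mathcal B^q_\gamma$ with coordinates $f_x$, put $\rho(f)=(\chi_x(f_x|_{G_\emptyset}))_{x\in X_\gamma}$. This family has finite support, because $(G_\emptyset)_q$ is finitely generated. So $\rho$ is a morphism $\mathcal B^q\to(\Q/\Z)^{(X_\bullet)}$ that vanishes on coboundaries, and $\rho\zeta=\varphi_a$.

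If $\Z^{(X_\bullet)}$ and $(\Q/\Z)^{(X_\bullet)}$ are placed in degree $q$, then $\zeta$ and $\rho$ are morphisms of complexes. Applying $H^{q+m+1}(W(-))$, we see that $\dlim{m+1}\varphi_a$ factors through the group \eqref{eq-vanish}. Thus $\varphi_a(\xi)=0$, contrary to Lemma \ref{lem-Mitchell}.
\end{proof}

The second way to assemble the $z_\gamma$ is in a reduced product. It works in all cardinalities, once the injective dimension of that product is under control. This is the purpose of the next result, whose proof contains a filtered version of the Auslander--Eklof argument for continuous chains.

\begin{proposition}\label{pro-limit}
Let $S$ be a module with $S^{(\kappa)}\cong S$ and $\id_R(S)\leq n$. Let $(N_\lambda)_{\lambda\in\Lambda}$ be a direct system of modules isomorphic to direct summands of $S$, indexed by a directed set with $|\Lambda|\leq\kappa$. Then $N=\varinjlim N_\lambda$ has injective dimension at most $n$.
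\end{proposition}

\begin{proof}
Let $\mathcal S$ be the class of modules isomorphic to direct summands of $S$. It is closed under direct sums of at most $\kappa$ terms. We argue by induction on $|\Lambda|$, for all systems in $\mathcal S$ at once. The finite case is trivial, so let $\Lambda$ be infinite.

For a directed subset $\Lambda'$ of $\Lambda$, consider the standard resolution of $\varinjlim_{\Lambda'}N_\lambda$ by the modules
$$P_j(\Lambda')=\bigoplus_{\lambda_0\leq\dots\leq\lambda_j\text{ in }\Lambda'}N_{\lambda_0}\ \in\mathcal S\qquad(j\geq0).$$
For $j\geq1$, let $\Omega_j(\Lambda')$ be the image of $P_j(\Lambda')\to P_{j-1}(\Lambda')$. If $\Lambda'$ has a greatest element, then the augmented resolution is split exact, so $\Omega_j(\Lambda')\in\mathcal S$. In general $\Omega_j(\Lambda')$ is the directed union, over $\lambda\in\Lambda'$, of the modules $\Omega_j(\{\mu\in\Lambda'\mid\mu\leq\lambda\})$. The induction hypothesis thus gives
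\begin{equation}\label{eq-ind}
\id_R(\Omega_j(\Lambda'))\leq n\qquad\text{if }|\Lambda'|<|\Lambda|.
\end{equation}

By Iwamura's lemma \cite[Lemma 1.6]{AR}, $\Lambda$ is the union of a continuous well-ordered chain of directed subsets $\Lambda_\alpha$ of smaller cardinality. Write $P_j$, $\Omega_j$ for the modules attached to $\Lambda$, and $P_j^\alpha$, $\Omega_j^\alpha$ for those attached to $\Lambda_\alpha$. Put $k=n+1$. The exact sequence
\begin{equation}\label{eq-ext}
0\to\Omega_{k+1}\to P_k\to\dots\to P_1\to\Omega_1\to0
\end{equation}
is the union of the continuous chain of the corresponding exact sequences for the $\Lambda_\alpha$. We claim that its class in $\Ext^k_R(\Omega_1,\Omega_{k+1})$ is zero.

The Horseshoe Lemma gives a continuous chain of free resolutions $Q^\alpha$ of the $\Omega_1^\alpha$, with increasing bases, such that $Q^{\alpha+1}/Q^\alpha$ is a free resolution of $\Omega_1^{\alpha+1}/\Omega_1^\alpha$. Their union $Q$ resolves $\Omega_1$. Lift the identity of $\Omega_1$ to a chain map from $Q$ to \eqref{eq-ext}, degree by degree. In doing so, choose the image of a basis element that first appears in $Q^\alpha$ inside the exact sequence for $\Lambda_\alpha$. We obtain a cocycle $\psi:Q_k\to\Omega_{k+1}$ that represents \eqref{eq-ext} and satisfies $\psi(Q_k^\alpha)\subseteq\Omega_{k+1}^\alpha$ for all $\alpha$.

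We construct compatible maps $h_\alpha:Q^\alpha_{k-1}\to\Omega^\alpha_{k+1}$ such that $\psi=h_\alpha\partial$ on $Q_k^\alpha$. The map $h_0$ exists by \eqref{eq-ind}, since $k>n$, and at limit ordinals we take unions. Given $h_\alpha$, extend it by zero on the new basis elements to a map $h'$ on $Q^{\alpha+1}_{k-1}$. Then $\psi-h'\partial$ induces a $k$-cocycle on $Q^{\alpha+1}/Q^\alpha$ with values in $\Omega^{\alpha+1}_{k+1}$. By \eqref{eq-ind} it is the coboundary of a map $h''$ vanishing on $Q^\alpha_{k-1}$, and we put $h_{\alpha+1}=h'+h''$. The union of the $h_\alpha$ proves the claim.

Now let $M$ be a module and $i>n$. The iterated connecting map
$$\Ext^i_R(M,\Omega_1)\longrightarrow\Ext_R^{i+k}(M,\Omega_{k+1})$$
is injective, because $\id_R(P_j)\leq n$ for all $j$. Up to sign it is the Yoneda product with the class of \eqref{eq-ext}, so it is also zero. Hence $\id_R(\Omega_1)\leq n$, and $N\cong P_0/\Omega_1$ has injective dimension at most $n$.
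\end{proof}

The two propositions yield the following one-sided inequalities.

\begin{theorem}\label{thm-sfli}
\begin{enumerate}
\item For every ring $R$, one has $\rsfli(R)\leq\id_R(T)$.
\item If $R$ is left $\aleph_m$-coherent, then $\rsfli(R)\leq\id_R(R^{(\aleph_m)})\leq\lsilp(R)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $I$ be an injective right module. To prove that its flat dimension is at most $n$, it suffices to show that $\Tor^R_{n+1}(I,M)=0$ for every finitely presented module $M$. Put $q=n+1$.

(1). Let $\id_R(T)=n<\infty$, and let $F$ be a resolution of $M$ by free modules of rank at most $\kappa$. Suppose that $H_q(I\otimes_RF)\neq0$, and take $E$, $G_\gamma$ and $z_\gamma$ as in Lemma \ref{lem-local}. Let $\Lambda$ be the set of finite subsets of $E$, so that $|\Lambda|\leq\kappa$. Put $\Lambda_\gamma=\{\gamma'\in\Lambda\mid\gamma\subseteq\gamma'\}$ and
$$N=\varinjlim_{\gamma\in\Lambda}R^{\Lambda_\gamma},$$
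the maps being the projections. Each $R^{\Lambda_\gamma}$ is a direct summand of $T$, and $T^{(\kappa)}\cong T$. So $\id_R(N)\leq n$ by Proposition \ref{pro-limit}.

Extend each $z_\gamma$ to $F_q$ by zero on the remaining basis elements. Together these maps define $z:F_q\to R^\Lambda\to N$. For a basis element $e$ of $F_{q+1}$ we have $z_\gamma(\partial e)=0$ as soon as $e\in\gamma$, so $z$ is a cocycle. Since $\Ext^q_R(M,N)=0$, we can write $z=h\partial$ with $h:F_{q-1}\to N$. The terms of $G_\emptyset$ are finitely generated and free. Hence, for large $\gamma$, the restriction of $h$ to $G_\emptyset$ lifts to $R^{\Lambda_\gamma}$, and the equation $z=h\partial$ on $G_\emptyset$ holds in $R^{\Lambda_\gamma}$. Its $\gamma$-th coordinate says that $z_\gamma|_{G_\emptyset}$ is a coboundary, a contradiction.

(2). We first note that the kernel of a map from a free module of rank at most $\aleph_m$ to a free module is $\aleph_m$-generated. Indeed, the kernel is the union of its intersections with the summands spanned by finite subsets of a basis. If the target is $R$, these intersections are $\aleph_m$-generated by the hypothesis and Schanuel's lemma. The case of a target $R^r$ follows by induction on $r$, and the general case then follows from the same union.

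Thus $M$ has a resolution $F$ by free modules of rank at most $\aleph_m$. If $\id_R(R^{(\aleph_m)})=n<\infty$, then $H^i(F,R^{(\aleph_m)})=0$ for all $i\geq q$, and Proposition \ref{pro-small} gives $\Tor_q^R(I,M)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
In both statements the right-hand side is at most the left-hand side, by Lemma \ref{lem-known}(4). So we may assume that the right-hand side is finite. Then $\lsilp(R)$ and $\rsilp(R)$ are finite.

(1). Theorem \ref{thm-sfli}(1), applied to $R^{\op}$, gives $\lsfli(R)\leq\id_{R^{\op}}(T)<\infty$. By Lemma \ref{lem-known}(3) and (4), we get $\lGgldim(R)=\lsilp(R)=\id_R(T)$. The same argument applies on the right.

(2). By symmetry we may assume that $R$ is left $\aleph_m$-coherent. Theorem \ref{thm-sfli}(2) shows that $\rsfli(R)$ is finite, so $\rGgldim(R)=\rsilp(R)<\infty$ by Lemma \ref{lem-known}(3). Now Theorem \ref{thm-sfli}(1) and Lemma \ref{lem-known}(4), applied to $R^{\op}$, give
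$$\lsfli(R)\leq\id_{R^{\op}}(T)\leq\rGgldim(R)<\infty.$$
Hence $\lGgldim(R)=\lsilp(R)$, again by Lemma \ref{lem-known}(3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
An isomorphism $R\cong R^{\op}$ identifies each left invariant in Theorem \ref{thm-main} with the corresponding right one. This gives (1). Under the hypothesis of (2) it gives $\lGgldim(R)=\lsilp(R)$, which equals $\id_R(R^{(\kappa)})$ by Lemma \ref{lem-known}(4). A module of finite projective dimension has $\Gid=\id$ \cite[Theorem 2.1]{Ho}, so this number is also $\Gid_R(R^{(\kappa)})$. Finally, $\lsilp(R)\leq\lspli(R)$ for every ring isomorphic to its opposite \cite{DE}, and $\lspli(R)\leq\lGgldim(R)$ by Lemma \ref{lem-known}(1).
\end{proof}

\begin{remark}\label{rem-sharp}
Both sides are needed in Theorem \ref{thm-main}(2), even for countable rings. Over a finite field the algebra of \cite{CD} is countable, and on one side it has $\mathrm{silp}=1$ and $\mathrm{spli}=\infty$. Also, $R^{(\kappa)}$ cannot be replaced by $R$ in Corollary \ref{cor-main}(2). An infinite product of fields is coherent and self-injective. It is not quasi-Frobenius, so its Gorenstein global dimension is not zero \cite[Proposition 2.6]{BM}.
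\end{remark}

\begin{remark}\label{rem-open}
Let $R$ be any commutative ring. By Corollary \ref{cor-main}(1), the equality $\lsilp(R)=\lspli(R)$ is equivalent to the implication
$$\id_R(R^{(\kappa)})<\infty\ \Longrightarrow\ \id_R\big((R^\kappa)^{(\kappa)}\big)<\infty.$$
By Lemma \ref{lem-known}(2) the implication holds if $R^\kappa$ has finite flat dimension, which recovers the weakly coherent case. We do not know whether it always holds. A counterexample could not be $\aleph_m$-coherent for any $m$, so it would have at least $\aleph_\omega$ elements.

Proposition \ref{pro-small} does not extend to $\aleph_\omega$, as an example used by C.~Zhang \cite{Zh} shows. Let $G$ be an elementary abelian $p$-group of cardinality $\aleph_\omega$, let $k$ be a field of characteristic different from $p$, and let $F$ be the bar resolution of $k$ over $R=kG$. By \cite[Corollary 6.9]{DKLT}, $H^i(F,P)=0$ for all $i$ and all free modules $P$. Yet $H_0(I\otimes_RF)\neq0$ for the injective module $I=\Hom_k(R,k)$. This ring has $\lsilp(R)=\infty$, so it does not settle the question.
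\end{remark}

Our last application concerns Gorenstein flatness. It extends to every $m$ the result of Dai and Zhang \cite{DZ} that $\aleph_1$-generated strongly Gorenstein projective modules are Gorenstein flat. The bound is optimal, since Zhang's counterexample \cite{Zh} can be built from $\aleph_\omega$-generated projective modules.

\begin{corollary}\label{cor-GF}
Let $R$ be any ring and $m\geq0$. The cycles of a totally acyclic complex of $\aleph_m$-generated projective modules are Gorenstein flat. In particular, every $\aleph_m$-generated strongly Gorenstein projective module is Gorenstein flat.
\end{corollary}

\begin{proof}
Proposition \ref{pro-small} applies to such a complex in every degree, so the complex remains exact after tensoring with any injective right module. A strongly Gorenstein projective module $M$ is a cycle of a totally acyclic complex obtained by splicing copies of an exact sequence $0\to M\to P\to M\to0$. If $M$ is $\aleph_m$-generated, then so is $P$.
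\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} J. Ad\'amek and J. Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge Univ. Press, 1994.

\bibitem{BM} D. Bennis and N. Mahdou, \emph{Global Gorenstein dimensions}, Proc. Amer. Math. Soc. \textbf{138} (2010), 461--465.

\bibitem{CD} X. Chen and H. Ding, \emph{Rings with unequal silp--spli}, arXiv:2611.17132.

\bibitem{DZ} G. Dai and X. Zhang, \emph{Mittag-Leffler conditions, Gorenstein modules and homological invariants}, arXiv:2608.13898.

\bibitem{DE} G. Dalezios and I. Emmanouil, \emph{Homological dimension based on a class of Gorenstein flat modules}, C. R. Math. Acad. Sci. Paris \textbf{361} (2023), 1429--1448.

\bibitem{DKLT} W. Dicks, P. H. Kropholler, I. J. Leary and S. Thomas, \emph{Classifying spaces for proper actions of locally finite groups}, J. Group Theory \textbf{5} (2002), 453--480.

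\bibitem{Em0} I. Emmanouil, \emph{On certain cohomological invariants of groups}, Adv. Math. \textbf{225} (2010), 3446--3462.

\bibitem{Em} I. Emmanouil, \emph{On the finiteness of Gorenstein homological dimensions}, J. Algebra \textbf{372} (2012), 376--396.

\bibitem{ET} I. Emmanouil and O. Talelli, \emph{On the flat length of injective modules}, J. London Math. Soc. \textbf{84} (2011), 408--432.

\bibitem{GG} T. V. Gedrich and K. W. Gruenberg, \emph{Complete cohomological functors on groups}, Topology Appl. \textbf{25} (1987), 203--223.

\bibitem{Go} R. Goblot, \emph{Sur les d\'eriv\'es de certaines limites projectives. Applications aux modules}, Bull. Sci. Math. \textbf{94} (1970), 251--255.

\bibitem{Ho} H. Holm, \emph{Rings with finite Gorenstein injective dimension}, Proc. Amer. Math. Soc. \textbf{132} (2004), 1279--1283.

\bibitem{Je1} C. U. Jensen, \emph{On the vanishing of $\varprojlim^{(i)}$}, J. Algebra \textbf{15} (1970), 151--166.

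\bibitem{Je2} C. U. Jensen, \emph{Les foncteurs d\'eriv\'es de $\varprojlim$ et leurs applications en th\'eorie des modules}, Lecture Notes in Math. 254, Springer, 1972.

\bibitem{Mi} B. Mitchell, \emph{The cohomological dimension of a directed set}, Canad. J. Math. \textbf{25} (1973), 233--238.

\bibitem{Sh} L. Shaul, \emph{Gorenstein symmetry can fail for noetherian rings}, arXiv:2611.32871.

\bibitem{Zh} C. Zhang, \emph{Commutative coherent rings with $\mathcal{GP}\not\subseteq\mathcal{GF}$}, arXiv:2608.17748.

\end{thebibliography}

\end{document}
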